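\documentclass{ws-procs9x6}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Using the silver-to-golden ratio: no clones at the Neutrino Factory,
for any matter profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}
\maketitle

\abstracts{
I prove that the ratio of the ``silver'' to the ``golden'' probability, given
on any energy interval for one baseline and one beam polarity, determines all
six oscillation parameters, including the $\theta_{23}$ octant and the mass
ordering. It also determines the electron density along the whole baseline,
which may be an arbitrary bounded function. The result is exact in the
three-family theory. I then drop the assumption of a continuous spectrum and
show that, for a profile with $n$ unknown layer densities, almost any choice of
$n+7$ energy bins leaves no exact clone.
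}

A Neutrino Factory gives access to two appearance signals in the same $\nu_e$
beam: the ``{\it golden channel}'' $\nu_e\to\nu_\mu$ \cite{Cervera} and the
``{\it silver channel}'' $\nu_e\to\nu_\tau$ \cite{DMM}. The second was
introduced to remove ``clones'', wrong parameter values that reproduce the
data. The intrinsic \cite{Burguet}, sign \cite{MN} and octant \cite{FL} clones
make up the eightfold degeneracy \cite{Barger}. Donini \cite{Donini} explained
how the two channels together remove the intrinsic clone, and gave preliminary
evidence that they help with the octant. Simulations support both points, given
enough silver events \cite{Autiero,Meloni}. The clones have also been located
analytically. Donini, Meloni and Rigolin \cite{DMR} found that the two channels,
combined with a superbeam or a beta beam, can remove all of them. Minakata and
Uchinami \cite{MU} solved the golden--silver equations at fixed energy, where a
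sign clone always survives. These analytic results use second-order
probabilities, a known constant density and known solar parameters.

Once the density is unknown, one also meets the matter profile inversion
problem, described as unsolved in general in Winter's review \cite{Winter}. The
inverse scattering approach of Ermilova, Tsarev and Chechin \cite{ETC} needs the
phase of the final state besides the probabilities (see the account in
Ref.~\cite{OW}). Akhmedov, T\'ortola and Valle \cite{ATV} inverted the problem
in the regime linear in the density, and Ohlsson and Winter \cite{OW} fitted
symmetric layered profiles numerically. Here I settle the uniqueness question
for parameters and profile together, with no expansion and no phase
information. To my knowledge this has not been done before.

The exact evolution over a known baseline $L$ is given by
\be
i\partial_x S(x,x')=\left[zM+A(x)\Pi\right]S(x,x'),\qquad S(x',x')=1,
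\label{eq:evol}
\ee
where $M=U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger$, $\Pi={\rm diag}(1,0,0)$
and $A=\sqrt2G_Fn_e$. The matrix $S$ is an entire function of $z$. For any such
function put $h^\#(z)=h(z^*)^*$, entry by entry for matrices. Unitarity at real
$z$ then gives $(S^{-1})^T=S^\#$ for all $z$. The probabilities are
\be
P_{e\alpha}(z)=\psi_\alpha(L)\,\psi_\alpha^\#(L),\qquad
\psi_\alpha(x)=S_{\alpha e}(x,0),
\ee
with $z=1/2E$ for neutrinos and $z=-1/2E$ for antineutrinos.

Let $a=\Delta m^2_{21}>0$, and let $b$ be the gap between $m_3^2$ and the nearer
of $m_1^2,m_2^2$, with $\nu_3$ the heaviest or the lightest state. I call
$(M,A)$ {\it admissible} if $A\ge0$ is bounded, measurable and not almost
everywhere zero, and
\be
U_{\alpha j}\neq0\ \ \mbox{for all }\alpha,j,\qquad b>6a,\qquad
|U_{\mu3}U_{\tau3}|>\frac{a}{b-a}.
\label{eq:adm}
\ee
These conditions hold with a wide margin in the experimentally allowed region
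\cite{NuFit}, where $b/a>25$ and $|U_{\mu3}U_{\tau3}|>0.45$, for both orderings,
both octants and every $\delta$. A bar will denote the true values. Equality of
the silver-to-golden ratios, in which the flux cancels, reads
\be
P_{e\tau}\,\bar P_{e\mu}=P_{e\mu}\,\bar P_{e\tau}.
\label{eq:equi}
\ee

\medskip\noindent
{\bf Theorem 1.} {\it Let $(M,A)$ and $(\bar M,\bar A)$ be admissible. Suppose
that eq.~(\ref{eq:equi}) holds on some energy interval, for neutrinos or for
antineutrinos. Then the two sets have the same $\theta_{12}$, $\theta_{13}$,
$\theta_{23}$, $\delta$, $\Delta m^2_{21}$ and $\Delta m^2_{31}$, sign included,
and $A=\bar A$ almost everywhere on $[0,L]$.}
\medskip

This is a genuinely three-family effect. For $a=0$ the ratio equals
$\cot^2\theta_{23}$, whatever the energy and the profile. Nor can the theorem be
obtained from the second-order formulae, in which $\theta_{12}$ and $a$ enter
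only through $a\sin2\theta_{12}$.

The proof starts with two simplifications. First, both sides of
eq.~(\ref{eq:equi}) are entire, so the equation holds for all complex $z$.
Second, the map
\be
(M,A)\to(-M^*,-A)
\label{eq:flip}
\ee
sends $S$ to $S^\#$ and preserves all probabilities; it is the symmetry behind
the generalized mass ordering degeneracy \cite{CS}. I apply it to each set that
has inverted ordering, relabel the eigenvalues in increasing order, and subtract
a multiple of the identity. The eigenvalues of $M$ are then
\be
(\lambda_1,\lambda_2,\lambda_3)=(0,a,c),\qquad c=a+b,
\ee
and similarly for $\bar M$. Conditions (\ref{eq:adm}) are preserved, but the
potentials may now have either sign. I rephase the columns of $U$ so that
$v_j=U_{ej}>0$. By unitarity,
\be
|U_{\mu j}U_{\tau k}-U_{\tau j}U_{\mu k}|=v_l\neq0
\qquad\mbox{for }\{j,k,l\}=\{1,2,3\}.
\label{eq:minor}
\ee

The amplitudes will be estimated through the measures of which they are Fourier
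transforms. Using such a representation to obtain uniqueness is an idea I take
from the local Borg--Marchenko theorem of Simon and Gesztesy \cite{Simon,GS};
see Ref.~\cite{Sakh} for first-order systems. Those results take a
complex-valued Weyl function as data, and none of them is assumed below. For a
finite complex measure $\rho$ with compact support in $[0,\infty)$, and $y>0$,
define
\be
h(z)=\int e^{izt}\,d\rho(t),\qquad \|h\|=\int e^{-yt}\,d|\rho|(t).
\ee
The function $h$ determines $\rho$, so this is a norm. Products correspond to
convolutions, whence $\|h_1h_2\|\le\|h_1\|\,\|h_2\|$. The norm of an integral
over a parameter is at most the integral of the norms.

\medskip\noindent
{\bf Lemma.} {\it For $0\le x'\le x\le L$ put $s=x-x'$,
$\Phi=\int_{x'}^xA$ and
\be
S^0_{\alpha\beta}(x,x')=\sum_jU_{\alpha j}U^*_{\beta j}\,
e^{-i\lambda_jzs-iv_j^2\Phi}.
\ee
Each entry of $e^{iczs}(S-S^0)$ and of $S^\#-S^{0\#}$ is the transform of an
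absolutely continuous measure on $[0,cL]$. Its norm is at most $C/y$, with $C$
independent of $x$, $x'$ and $y$.}
\medskip

To see this, go to the mass basis, where $\Pi$ has entries $v_jv_k$, and expand
$S$ in the off-diagonal part of $A\Pi$. The zeroth order is $S^0$. At order
$n\ge1$, an entry of $e^{iczs}S$ is a sum over at most $2^n$ sequences
$j_0\ne j_1\ne\dots\ne j_n$ of integrals over the lengths $s_k\ge0$ spent in
each state, with $s_0+\dots+s_n=s$. The integrand is a $z$-independent function
bounded by $\|A\|_\infty^n$, multiplied by $e^{izt}$ with
\[
t=\sum_k(c-\lambda_{j_k})s_k\in[0,cL].
\]
Since $j_0\neq j_1$, $t$ is a non-constant affine function on the simplex, so
the resulting measure is absolutely continuous. Moreover, one of $j_0,j_1$
differs from $3$, so $t\ge as_k$ for $k=0$ or $k=1$. Integrating $e^{-yt}$ over
this $s_k$ and over $n-1$ of the other lengths gives at most
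$L^{n-1}/[(n-1)!\,ay]$. The sum over sequences and over $n$ is therefore at most
$2\|A\|_\infty e^{2\|A\|_\infty L}/(ay)$. For $S^\#$ the argument is the same,
with $t=\sum_k\lambda_{j_k}s_k$ and with state $1$ in place of state $3$.
Returning to the flavour basis only changes the constant. $\Box$

\medskip
I first show that {\it the oscillation parameters coincide}, whatever the two
profiles are. Put $\xi=e^{-iazL}$, $\eta=e^{-iczL}$ and
\be
\begin{split}
f&=S^0_{\mu e}(L,0)=f_1+f_2\xi+f_3\eta,\\
g&=S^0_{\tau e}(L,0)=g_1+g_2\xi+g_3\eta.
\end{split}
\ee
All six coefficients are non-zero. The ratios
\be
r_j=g_j/f_j=U_{\tau j}/U_{\mu j}
\ee
do not depend on the profile, and they are distinct by eq.~(\ref{eq:minor}).
By the Lemma, each side of eq.~(\ref{eq:equi}) is the transform of a sum of an
atomic and an absolutely continuous measure. A convolution with an absolutely
continuous factor is absolutely continuous. Equating the atomic parts thus gives
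\be
g\,g^\#\,\bar f\,\bar f^\#=f\,f^\#\,\bar g\,\bar g^\#.
\label{eq:atoms}
\ee

Take $z=iy$ with $y\to+\infty$, and write $X=e^{-aLy}$, $Y=e^{-bLy}$. Then
$XYf=f_3+f_2Y+f_1XY$ and $f^\#=f_1^*+f_2^*X+f_3^*XY$, so that
\be
\frac{gg^\#}{ff^\#}=r_3r_1^*\,\frac{1+qX}{1+pX}\,
\left[1+\sigma Y+O(XY)\right],
\label{eq:expand}
\ee
with $p=(f_2/f_1)^*$, $q=(g_2/g_1)^*$ and $\sigma=g_2/g_3-f_2/f_3$. Since the
$r_j$ are distinct, $q\ne p$ and $\sigma\neq0$. As $Y=o(X^2)$, the right-hand
side is
\[
r_3r_1^*\left[1+(q-p)X-p(q-p)X^2+o(X^2)\right].
\]
It therefore determines $r_3r_1^*$, $a$, $p$ and $q$. After dividing out the
first two factors in eq.~(\ref{eq:expand}), it determines $b$. By
eq.~(\ref{eq:atoms}), $a=\bar a$ and $b=\bar b$, and the two sets share the
variables $\xi,\eta$.

Next I claim that the zeros of $f$ give at least seven distinct points
$(\xi,\eta)\in\mathbb{C}^2$. If $c/a$ is irrational, the map
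$z\mapsto(\xi,\eta)$ is one-to-one. The function $f$ has order one and is not a
polynomial times an exponential, so by Hadamard's factorization theorem it has
infinitely many zeros. If $c/a=m'/m$ in lowest terms, then $m'\ge8$, because
$c>7a$. With $\zeta=e^{-iazL/m}$ we have $(\xi,\eta)=(\zeta^m,\zeta^{m'})$,
which determines $\zeta$. The polynomial $f_1+f_2\zeta^m+f_3\zeta^{m'}$ has $m'$
non-zero roots, counted with multiplicity. A multiple root also satisfies
$mf_2\xi+m'f_3\eta=0$, and this together with $f=0$ fixes $(\xi,\eta)$. So there
is at most one multiple root, and it is double, since the non-zero roots of the
derivative are simple. There remain at least $m'-1\ge7$ distinct points, as
claimed.

These points lie on the line $f=0$ of the $(\xi,\eta)$ plane. By
eq.~(\ref{eq:atoms}), one of $g$, $g^\#$, $\bar f$, $\bar f^\#$ vanishes at each
of them. Now $g=0$ is a different line, which accounts for at most one point.
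The equation $g^\#=0$ is the hyperbola
\[
(g_1^*\xi+g_2^*)(g_1^*\eta+g_3^*)=g_2^*g_3^*\neq0,
\]
which accounts for at most two, and the same holds for $\bar f^\#=0$. The line
$\bar f=0$ must then contain at least two of the seven points. Hence
$\bar f=kf$ for a constant $k$. Exchanging the two channels gives $\bar g=k'g$,
and eq.~(\ref{eq:atoms}) requires $|k|=|k'|$.

It follows that $\bar r_j=(k'/k)r_j$. Rephasing a row of $\bar U$ changes no
probability, so I may take $\bar r_j=r_j$. Orthonormality of the $\mu$ and
$\tau$ rows gives
$\sum_j|U_{\mu j}|^2(r_j-r_2)(r_j-r_3)^*=1+r_2r_3^*$, that is,
\be
|U_{\mu1}|^2=\frac{1+r_2r_3^*}{(r_1-r_2)(r_1-r_3)^*},
\ee
and cyclically. The $r_j$ thus fix the $\mu$ and $\tau$ rows up to column
phases, and these rows fix the $e$ row up to a phase. After rephasing,
$U=\bar U$ and $M=\bar M$.

\medskip
I now show that {\it the profiles coincide}. Put $B=A-\bar A$ and
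\be
W=\psi_\tau(L)\,\bar\psi_\mu(L)-\psi_\mu(L)\,\bar\psi_\tau(L).
\ee
With all amplitudes taken at $x=L$, eq.~(\ref{eq:equi}) is identical to
\be
\psi_\tau\bar\psi_\mu\,W^\#=-\,\psi_\mu^\#\bar\psi_\tau^\#\,W.
\label{eq:WW}
\ee
The strategy is to show that $W^\#$ responds to $B$ on the solar scale $a$,
whereas $W$ responds only on the atmospheric scales $b$ and $c$, so that the two
sides cannot balance.

From here on $s=L-x$ and $\bar S=\bar S(L,x)$. Integrating
$\partial_x[\bar S\psi(x)]=-iB\bar S\Pi\psi(x)$ gives
$\psi_\alpha(L)-\bar\psi_\alpha(L)=-i\int_0^LB\,\bar S_{\alpha e}\psi_e(x)\,dx$.
Therefore
\[
W=-i\int_0^LB\,\psi_e(x)
\left[\bar S_{\tau e}\bar\psi_\mu(L)-\bar S_{\mu e}\bar\psi_\tau(L)\right]dx.
\]
On substituting $\bar\psi(L)=\bar S\bar\psi(x)$, the bracket becomes a
combination of cofactors of $\bar S$. The cofactor matrix is
$(\det\bar S)\,\bar S^\#$, so
\be
W=-i\int_0^LB\,\psi_e(x)\,\det\bar S\,
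\left[\bar S^\#_{e\mu}\bar\psi_\tau(x)-\bar S^\#_{e\tau}\bar\psi_\mu(x)\right]dx,
\label{eq:W}
\ee
where $\det\bar S=\exp[-i(a+c)zs-i\int_x^L\bar A\,]$.

Let $\omega,\omega',\omega_j$ denote phase factors that may depend on $x$, but
not on $z$ or on the flavour index, and that may change from line to line. Put
$\epsilon=e^{-ayx}+1/y$. The Lemma gives, with errors measured in
$\|\cdot\|$ and uniform in $x$ for $y\geq1$,
\be
\begin{split}
e^{iczx}\psi_\alpha(x)&=\omega\,v_3U_{\alpha3}+O(\epsilon),\\
\psi^\#_\alpha(x)&=\omega\,v_1U^*_{\alpha1}+O(\epsilon),\\
\bar S^\#_{e\alpha}&=\textstyle\sum_j\omega_jv_jU_{\alpha j}\,
e^{i\lambda_jzs}+O(1/y),\\
e^{iczs}\bar S_{e\alpha}&=\textstyle\sum_j\omega_jv_jU^*_{\alpha j}\,
e^{i(c-\lambda_j)zs}+O(1/y).
\end{split}
\label{eq:asym}
\ee
The first two lines also hold for $\bar\psi$. I insert these estimates in
eq.~(\ref{eq:W}) and in its image under $\#$, using
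$e^{2iczs}\det\bar S=\omega e^{ibzs}$ and
$\det\bar S^\#=\omega e^{iazs}e^{iczs}$. The term $j=3$ cancels in $W$, and the
term $j=1$ cancels in $W^\#$. The other terms are evaluated with
eq.~(\ref{eq:minor}):
\be
\begin{split}
e^{2iczL}W&=v_1v_2v_3^3\int_0^LB
\left[\omega e^{ibzs}+\omega'e^{iczs}\right]dx+R_1,\\
W^\#&=v_1^3v_2v_3\int_0^LB
\left[\omega e^{iazs}+\omega'e^{iczs}\right]dx+R_2.
\end{split}
\label{eq:lead}
\ee
Both remainders have norm $O(\int_0^L|B|e^{-ays}\epsilon\,dx)$.

Suppose that $B$ is not almost everywhere zero, and define
\be
N(u)=\int_0^L|B(x)|\,e^{-u(L-x)}dx,\qquad 0<N(u)\le\|B\|_\infty/u.
\label{eq:N}
\ee
For $\gamma>0$, the norm of $\int_0^LB\omega e^{i\gamma zs}dx$ is exactly
$N(\gamma y)$. This is the advantage of the norm $\|\cdot\|$: changes of sign of
$B$ cause no cancellation. The remainders are bounded by a constant times
\[
e^{-ayL}\int_0^L|B|\,dx+\frac{N(ay)}{y}=o\big(N(ay)\big),
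\]
because $e^{ayL}N(ay)=\int_0^L|B|e^{ayx}dx\to\infty$ as $y\to\infty$.

Put $\ell_j=|U_{\mu j}U_{\tau j}|$. At $x=L$, eq.~(\ref{eq:asym}) gives
\[
e^{2iczL}\psi_\tau\bar\psi_\mu=\omega\,\ell_3v_3^2+O(1/y),\qquad
\psi^\#_\mu\bar\psi^\#_\tau=\omega\,\ell_1v_1^2+O(1/y).
\]
Multiply eq.~(\ref{eq:WW}) by $e^{2iczL}$, take norms, and cancel the common
factor $v_1^3v_2v_3^3$. Since $N(cy)\le N(by)\le N(ay)$, the result is
\be
\ell_3\left[N(ay)-N(cy)\right]\le
\ell_1\left[N(by)+N(cy)\right]+o\big(N(ay)\big).
\ee
Using $2\ell_1\le1$, this implies $[\ell_3-o(1)]\,N(ay)\le(\ell_3+1)\,N(by)$.
The last condition in eq.~(\ref{eq:adm}) says precisely that
$(\ell_3+1)/\ell_3<b/a$. Hence there are $K<b/a$ and $u_0>0$ such that
$N(u)\le K\,N(ub/a)$ for all $u\ge u_0$. Iterating $n$ times and using
eq.~(\ref{eq:N}),
\be
N(u_0)\le\left(\frac{Ka}{b}\right)^n\frac{\|B\|_\infty}{u_0}
\ \longrightarrow\ 0,
\ee
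which contradicts $N(u_0)>0$. Thus $A=\bar A$ almost everywhere.

It remains to undo the map (\ref{eq:flip}). If it had been applied to exactly
one of the two sets, the original potentials would satisfy $A=-\bar A$. This is
impossible, as both are non-negative and not almost everywhere zero. So the
orderings agree and the original sets coincide, which proves Theorem~1. $\Box$

\medskip
The presence of matter was used only in this last step. In vacuum the proof
shows that there is exactly one clone, $-\bar M^*$, so this hypothesis cannot be
removed.

If CP is violated, the relative normalization of the two channels need not be
known either. Multiply one side of eq.~(\ref{eq:equi}) by an unknown constant
$\kappa>0$. The argument leading to $\bar r_j=(k'/k)r_j$ is unchanged. A
non-zero Jarlskog invariant means that ${\rm Im}(r_1r_2^*)\neq0$, so the real
solutions of $\sum_jx_jr_j=0$ form a line. Both $x_j=|U_{\mu j}|^2$ and
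$x_j=|\bar U_{\mu j}|^2$ are solutions with unit sum, and they are therefore
equal. The normalization of the $\tau$ rows then gives $|k'/k|=1$, hence
$\kappa=1$, and Theorem~1 applies.

\medskip
So far the ratio has been given on a continuum of energies. An experiment counts
events in finitely many bins, and clones computed from event numbers can differ
considerably from those computed from probabilities \cite{DMR}. I therefore turn
to finite data. Let $A=\sum_{k=1}^nu_kA_k(x)$, with unknown $u_k>0$ and given
bounded, non-negative, linearly independent $A_k$; an example is a set of $n$
layers with unknown densities. The unknowns $\vartheta$ are the $u_k$ and the
six oscillation parameters. They range over the admissible set, a manifold of
dimension $d=n+6$ that includes both orderings.

Fix an open interval $I=(E_0,E_{\max})$ of positive energies. I model the
expected number of events with reconstructed energy between $E_0$ and $E$ by
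\be
{\cal N}_\alpha(\vartheta,E)=\int_{E_0}^EdE''\int dE'\,
G_\alpha(E''-E')\,\phi_\alpha(E')\,P_{e\alpha}(\vartheta,E'),
\label{eq:counts}
\ee
for $\alpha=\mu,\tau$. Here $G_\alpha$ is a Gaussian of known constant width.
The known functions $\phi_\alpha\ge0$ are the products of flux, cross-section
and efficiency. They are bounded, have compact support in $(0,\infty)$, and are
both positive on some common interval.

\medskip\noindent
{\bf Theorem 2.} {\it Fix the true point $\bar\vartheta$. For almost every
$(E_1,\dots,E_{d+1})\in I^{d+1}$, each of the following two sets of data is
reproduced only by $\vartheta=\bar\vartheta$:

(i) the silver-to-golden ratio at the energies $E_i$, in the sense of
eq.~(\ref{eq:equi});

(ii) the expected golden and silver event numbers in the $d+1$ bins with edges
$E_0,E_1,\dots,E_{d+1}$, taken in increasing order.

\noindent With $2d+1$ in place of $d+1$, almost every choice of energies works
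for all true points simultaneously.}
\medskip

The deduction from Theorem~1 is a dimension count due to Sontag \cite{Sontag},
which I include for completeness. In case (i), let $h(\vartheta,E)$ be the
difference of the two sides of eq.~(\ref{eq:equi}). In case (ii), let
\[
h(\vartheta,E)=\sum_{\alpha=\mu,\tau}
\left[{\cal N}_\alpha(\vartheta,E)-{\cal N}_\alpha(\bar\vartheta,E)\right]^2.
\]
A clone is a point $\vartheta\ne\bar\vartheta$ with $h(\vartheta,E_i)=0$ for all
$i$. The function $h$ is smooth, and analytic in $E$.

For $\vartheta\neq\bar\vartheta$, $h$ does not vanish identically on $I$. In
case (i) this is Theorem~1. In case (ii), $h\equiv0$ would imply, by
differentiation and analyticity, that the convolution of $G_\alpha$ with
$\phi_\alpha(P_{e\alpha}-\bar P_{e\alpha})$ vanishes on the real line. The
Fourier transform of a Gaussian has no zeros, so
$P_{e\alpha}=\bar P_{e\alpha}$ on an interval for both channels, contrary to
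Theorem~1.

Every zero of $h(\vartheta,\cdot)$ thus has finite order. For a clone there are
then integers $k_i\ge0$ with
\be
\partial_E^{k_i}h(\vartheta,E_i)=0,\qquad
\partial_E^{k_i+1}h(\vartheta,E_i)\neq0,\qquad i=1,\dots,d+1.
\ee
For fixed $k_i$, the implicit function theorem solves these equations locally
for the $E_i$ as smooth functions of $\vartheta$. The choices of energies that
admit a clone therefore lie in countably many smooth images of $d$-dimensional
domains, a set of measure zero in $I^{d+1}$. For the last statement, apply the
same argument to the $2d$-dimensional manifold of pairs
$\vartheta\neq\bar\vartheta$. $\Box$

\medskip
For instance, let the density be constant but unknown, and leave all six
oscillation parameters free. Then eight generic bins in each channel, at one
baseline and with one polarity, remove every exact clone of a given true point.
Fifteen generic bins do so for all true points at once.

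These are statements about expected event numbers, and their practical reach is
set by statistics. With the bins of Theorem~2, the statistical $\chi^2$ between
the expected numbers at $\vartheta$ and at $\bar\vartheta$ is continuous, and
positive for $\vartheta\neq\bar\vartheta$. It therefore has a positive minimum
on any compact admissible region that excludes $\bar\vartheta$. This minimum
grows linearly with the exposure, so the whole region is eventually excluded. I
have no estimate of the exposure required, and with the small silver samples of
realistic detectors \cite{Autiero,Meloni} approximate clones may well survive.
Likewise, Theorem~1 relies on analytic continuation and does not make the
reconstruction of an unrestricted profile stable: structures much shorter than
the oscillation length remain unresolvable in practice \cite{OW}. What is
established is that, under the stated hypotheses, any ambiguity left by the
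golden and silver spectra is due to finite precision, and not to an exact
degeneracy in the parameters or in the matter profile.

\end{document}
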